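\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{assertion}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Tails and General Moments of Last Exit Times and Related Quantities for Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random walk drifting to $+\infty$ leaves the half-line $(-\infty,x]$ first at time $\tau(x)$, visits it $N(x)$ times, and visits it last at time $\rho(x)$. We find the exact order of $\mmp\{\rho(x)\ge n\}$, uniformly in $n\ge1$ and $x\ge0$, without any moment or regularity assumption. We also determine the walks for which a uniform ballot estimate holds for $\tau(x)$, and deduce the order of the tail of $N(x)$. As a consequence, the criteria of Iksanov and Meiners for exponential moments extend to all nondecreasing weight functions. For $\rho(x)$ this holds for every such walk. For $\tau(x)$ and $N(x)$ it holds if the negative part of the step is integrable, and no weaker condition on the negative part suffices.
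\end{abstract}

\section{Introduction and main results}

Consider a random walk $S_0=0$, $S_n=X_1+\dots+X_n$, whose steps are independent copies of a real random variable $X$. For $x\ge0$, the \emph{first passage time}, the \emph{number of visits} and the \emph{last exit time} are
\begin{gather*}
\tau(x):=\inf\{n\in\mn: S_n>x\},\qquad N(x):=\#\{n\in\mn:S_n\le x\},\\
\rho(x):=\sup\{n\in\mn_0:S_n\le x\}.
\end{gather*}
The argument is dropped when $x=0$. We assume throughout that
\begin{equation}\label{standing}
\mmp\{X<0\}>0\qquad\text{and}\qquad S_n\to+\infty\ \text{ a.s.}
\end{equation}
This only excludes degenerate situations. If $X\ge0$ a.s., then $\{\tau(x)>n\}$, $\{N(x)\ge n\}$ and $\{\rho(x)\ge n\}$ all coincide with $\{S_n\le x\}$. If the walk does not drift to $+\infty$, then $N(x)=\rho(x)=\infty$ a.s. Put
\[
p_n:=\mmp\{S_n\le0\},\qquad T_n:=\sum_{k\ge n}\frac{p_k}{k},\qquad R:=-\log\inf_{t\ge0}\me e^{-tX}.
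\]
By Spitzer's criterion \cite{Spitzer}, $T_1<\infty$.

We ask when $\me f(\tau(x))$, $\me f(N(x))$ and $\me f(\rho(x))$ are finite for an \emph{arbitrary} nondecreasing function $f$, and how they depend on $x$. For exponential $f$, finiteness was settled by Iksanov and Meiners \cite[Theorems 1.2 and 1.3]{IM}.

\begin{assertion}\label{known}
Let $a>0$ and $x\ge0$. Then
\begin{gather*}
\me e^{a\tau(x)}<\infty\ \Leftrightarrow\ \me e^{aN(x)}<\infty\ \Leftrightarrow\ \sum_{n\ge1}\frac{e^{an}}n\mmp\{S_n\le x\}<\infty\ \Leftrightarrow\ a\le R,\\
\me e^{a\rho(x)}<\infty\ \Leftrightarrow\ \sum_{n\ge1}e^{an}\mmp\{S_n\le x\}<\infty.
\end{gather*}
\end{assertion}

They also found the asymptotics of these moments as $x\to\infty$. There are analogues for perturbed random walks \cite{AlsIM} and L\'evy processes \cite{AurIM}. Power moments were treated by Kesten and Maller \cite{KM}. For a class of weights between powers and exponentials, Foss and Prasolov \cite{FP} gave a sufficient condition in the case of $\tau$.

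A result for all weights amounts to a two-sided estimate for tails. Embrechts and Hawkes \cite{EH} showed that $\mmp\{\tau>n\}$ is asymptotically proportional to $p_n/n$ if the latter sequence is subexponential. Doney \cite{Doney}, Bertoin and Doney \cite{BD}, and Denisov and Shneer \cite{DS} obtained such results for fixed $x>0$. See \cite{DS} also for references to work with growing $x$ under Cram\'er-type or semi-exponential assumptions. The tail of the last exit time was studied by Siegmund \cite{Siegmund}, by Doney \cite{DoneyLast} and in \cite{BD}. These tail results require regularity of the law of $X$ or of the sequence $(p_n)$. Ours require none, and they are uniform in the level.

We write $u\lesssim v$ if $u\le Cv$ for \emph{all} $n\in\mn$ and \emph{all} $x\ge0$, with $C$ depending only on the law of $X$. We write $u\asymp v$ if $u\lesssim v\lesssim u$. Our main result needs nothing beyond \eqref{standing}.

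\begin{thm}\label{thm:rho}
For every random walk satisfying \eqref{standing},
\begin{equation}\label{eq:rho}
\mmp\{\rho(x)\ge n\}\ \asymp\ \mmp\{S_n\le x\}+\sum_{k\ge n}\frac{\mmp\{S_k\le0\}}{k}.
\end{equation}
\end{thm}

For $\tau(x)$ and $N(x)$ a condition is needed. The next theorem identifies it as a bounded version of subexponentiality, and shows that it is automatic when the mean exists, whether finite or infinite.

\begin{thm}\label{thm:tau}
{\rm(a)} The following three conditions are equivalent:
\begin{gather}
\sum_{k=1}^{n-1}\frac{p_kp_{n-k}}k\ \lesssim\ p_n;\label{c1}\\
\mmp\{\tau>n\}\ \lesssim\ p_n/n;\label{c2}\\
\mmp\{\tau(x)>n\}\ \lesssim\ \min\Big\{1,\frac{1+x}n\Big\}\,\mmp\{S_n\le x\}.\label{c3}
\end{gather}
They imply that
\begin{equation}\label{eq:N}
\mmp\{N(x)\ge n\}\ \asymp\ \mmp\{\tau(x)>n\}+T_n.
\end{equation}
{\rm(b)} These conditions hold whenever $\me X^-<\infty$.
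\end{thm}

We can also say exactly when \eqref{c3} is two-sided. Let $A(x):=\me\min(X^+,x)$.

\begin{thm}\label{thm:ballot}
Under \eqref{standing} alone,
\begin{equation}\label{eq:lower}
\mmp\{\tau(x)>n\}\ \gtrsim\ \min\Big\{1,\frac{1+x}{nA(1+x)}\Big\}\,\mmp\{S_n\le x\}.
\end{equation}
The uniform ballot estimate
\begin{equation}\label{eq:ballot}
\mmp\{\tau(x)>n\}\ \asymp\ \min\Big\{1,\frac{1+x}n\Big\}\,\mmp\{S_n\le x\}
\end{equation}
holds if and only if $\me|X|<\infty$ or $R>0$.
\end{thm}

Now we turn to moments. A \emph{weight} is a nondecreasing function $f:\mn_0\to[0,\infty)$ with $f(0)=0$. Put $\Delta f(n):=f(n)-f(n-1)$.

\begin{thm}\label{thm:moments}
Let $f$ be a weight and $x\ge0$. The constants implied below depend on neither $f$ nor $x$.
\begin{itemize}
\item[(a)] We always have
\[
\me f(\rho(x))\ \asymp\ \sum_{n\ge1}\Delta f(n)\,\mmp\{S_n\le x\}+\sum_{n\ge1}\frac{f(n)}n\,p_n,
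\]
and this is finite if and only if $\sum_{n\ge1}(\Delta f(n)+f(n)/n)\,p_n<\infty$.
\item[(b)] If $\me X^-<\infty$, or more generally if \eqref{c1} holds, then
\begin{align}
\me f(\tau(x))<\infty\quad&\Leftrightarrow\quad\sum_{n\ge1}\frac{\Delta f(n)}n\,p_n<\infty,\label{m1}\\
\me f(N(x))<\infty\quad&\Leftrightarrow\quad\sum_{n\ge1}\frac{f(n)}n\,p_n<\infty.\label{m2}
\end{align}
Conversely, if \eqref{m1} holds for all weights, then \eqref{c1} holds.
\item[(c)] If $\me|X|<\infty$ or $R>0$, then
\begin{align*}
\me f(\tau(x))\ &\asymp\ \sum_{n\ge1}\Delta f(n)\min\Big\{1,\frac{1+x}n\Big\}\mmp\{S_n\le x\},\\
\me f(N(x))\ &\asymp\ \me f(\tau(x))+\sum_{n\ge1}\frac{f(n)}n\,p_n.
\end{align*}
\end{itemize}
\end{thm}

The moments in Proposition \ref{known} can be finite only if $R>0$. In that case all parts of Theorem \ref{thm:moments} apply, and $f(n)=e^{an}-1$ gives back the series criteria of \cite{IM}. Our estimates are orders of magnitude, so they do not give the limiting constants found there. The condition $\me X^-<\infty$ is optimal: \emph{every} non-integrable negative part can be completed to a law satisfying \eqref{standing} for which both \eqref{m1} and \eqref{m2} fail for some weight.

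Section \ref{sec:proofs} contains the proofs. Applications and the counterexample just mentioned are given in Section \ref{sec:ex}.

\section{Proofs of the main results}\label{sec:proofs}

Put $M_n:=\max_{0\le k\le n}S_k$ and
\[
F_n(x):=\mmp\{S_n\le x\},\qquad Q_n(x):=\mmp\{\tau(x)>n\}=\mmp\{M_n\le x\},\qquad q_n:=Q_n(0).
\]
Let $U_n:=\{S_n>S_k\text{ for }0\le k<n\}$ and $D_n:=\{S_n\le S_k\text{ for }0\le k<n\}$. Let $\sigma=\sigma_1,\sigma_2,\dots$ be the weak descending ladder epochs, that is, the successive $n\ge1$ for which $D_n$ occurs. Put $\kappa:=\mmp\{\sigma=\infty\}>0$.

We use the following classical identities; see \cite[Chapters XII and XVIII]{Feller}, \cite{Spitzer} and \cite[(3.54)]{KM}. For $n\ge1$,
\begin{gather}
q_n=\mmp(D_n)=\sum_{r\ge1}\mmp\{\sigma_r=n\},\qquad \frac{p_n}n=\sum_{r\ge1}\frac{\mmp\{\sigma_r=n\}}r,\label{SA}\\
\mmp\{N=n\}=\kappa q_n,\label{lawN}\\
\mmp\{M_n\in{\rm d}y\}=\sum_{i=0}^n\mmp\{U_i,\,S_i\in{\rm d}y\}\,q_{n-i},\label{argmax}\\
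nQ_n(x)=\sum_{k=0}^{n-1}\me[F_{n-k}(x-M_k);\,M_k\le x].\label{rec}
\end{gather}
Formulas \eqref{lawN} and \eqref{argmax} also hold for $n=0$. To get \eqref{rec}, differentiate Spitzer's identity $\sum_ns^n\me e^{-\lambda M_n}=\exp\big(\sum_kk^{-1}s^k\me e^{-\lambda S_k^+}\big)$ in $s$. The term $k=0$ in \eqref{rec}, together with \eqref{lawN}, gives
\begin{equation}\label{trivial}
Q_n(x)\ge F_n(x)/n,\qquad \mmp\{N\ge n\}\ge\kappa T_n.
\end{equation}

Three further tools are needed.
\begin{itemize}
\item \emph{The cycle lemma.} If $k$ reals have a nonpositive sum, then for one of their cyclic shifts the last partial sum is the smallest, the empty sum included. (Start right after a minimal partial sum.)
\item \emph{Chernoff's theorem} \cite[Theorem 3.1]{Bahadur}. For every step law, $n^{-1}\log p_n\to-R$.
\item \emph{The Kolmogorov--Rogozin inequality} \cite{Rogozin}. Let $c_\lambda(Y):=\sup_z\mmp\{z\le Y\le z+\lambda\}$. For independent $Y_i$ and $\lambda>0$, we have $c_\lambda(\sum_iY_i)\le C\big(\sum_i(1-c_\lambda(Y_i))\big)^{-1/2}$ with an absolute constant $C$.
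\end{itemize}

The first lemma is a form of a standard entropy bound, cf.\ \cite{Csiszar}.

\begin{lemma}\label{lem:jensen}
Let $H$ be an event of positive probability that is invariant under permutations of $X_1,\dots,X_n$. If $k\le n$ and $Y=g(X_1,\dots,X_k)$ is bounded below, then
\[
\me[Y\mid H]\le\log\me e^Y-\frac{\log\mmp(H)}{\lfloor n/k\rfloor}.
\]
In particular, if $R=0$ and $E\in\sigma(X_1,\dots,X_k)$ is fixed, then $\mmp(E\mid H)\le2\mmp(E)+o(1)$ as $n\to\infty$, uniformly over such $H$ with $\mmp(H)\ge p_n$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the sum of $g$ over $\lfloor n/k\rfloor$ disjoint blocks of the first $n$ steps. Jensen's inequality gives $\exp\me[\Sigma\mid H]\le\me e^\Sigma/\mmp(H)$, which is the first claim. For the second, take $Y=\1_E$ and use Chernoff's theorem.
\end{proof}

\begin{lemma}\label{lem:shift}
For fixed $k\in\mn_0$ and $y\ge0$ we have $F_{n+k}(x+y)\asymp F_n(x)$, with constants depending also on $k$ and $y$.
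\end{lemma}

\begin{proof}
The function $t\mapsto\me e^{-tX}$ is lower semicontinuous and tends to $\infty$ as $t\to\infty$, so it attains its infimum over $[0,\infty)$. Since $\mmp\{X>0\}>0$, it follows that $e^{-R}>\mmp\{X\le0\}$. Choose $\delta,\lambda>0$ with $e^{-\lambda}+\mmp\{X<\delta\}<e^{-R}$. Lemma \ref{lem:jensen} with $Y=\lambda\1_{\{X_1<\delta\}}$ yields, uniformly in $x\ge0$,
\[
\lambda\mmp\{X_1<\delta\mid S_n\le x\}\le\lambda+\log(e^{-\lambda}+\mmp\{X<\delta\})+R+o(1).
\]
Hence, for some $c>0$ and all large $n$,
\[
cF_{n+1}(x+\delta)\le\mmp\{X_1\ge\delta,\ S_{n+1}\le x+\delta\}\le F_n(x).
\]
For the remaining $n$ we have $F_n(x)\ge p_1^n$. Thus $F_{n+1}(x+\delta)\lesssim F_n(x)$. Iterate this and use $F_{n+1}\ge p_1F_n$.
\end{proof}

The main step towards Theorem \ref{thm:rho} is a maximal inequality in which nothing is lost in the level.

\begin{lemma}\label{lem:max}
If $R=0$, then $\mmp\{\min_{n\le k\le2n}S_k\le x\}\lesssim F_n(x)$.
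\end{lemma}

\begin{proof}
Put $\eta:=6^{-100}/100$, $J:=\lfloor\eta n\rfloor$ and $H:=\{\min_{n\le k\le n+J}S_k\le x\}$. It suffices to prove $\mmp(H)\lesssim F_n(x)$ for large $n$. Indeed, $F_{n+J}(x)\le\mmp(H)$, so a bounded number of iterations covers $[n,2n]$. For bounded $n$ we have $F_n(x)\ge p_1^n$.

Write $\mmp_H:=\mmp(\,\cdot\mid H)$. On $H$, let $n+j$ be the last $k\in[n,n+J]$ with $S_k\le x$. Let $\cG$ be generated by $j$ and the multiset $\{X_1,\dots,X_{n+j}\}$. Under $\mmp_H$ and given $\cG$, these $n+j$ steps are in uniformly random order. We shall show that $j$ of them have a fair chance of having a nonnegative sum. For $\ell\le n$ put
\[
\alpha(\ell):=\mmp_H\{S_\ell<0\mid\cG\}.
\]
By exchangeability, $\alpha(\ell+\ell')\le\alpha(\ell)+\alpha(\ell')$.

\smallskip\noindent
\emph{Step 1: two observations.} If $E\in\sigma(X_1,\dots,X_k)$ and $E\subset\{S_k\ge0\}$, then
\begin{equation}\label{delete}
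\mmp_H(E\cap\{j\ge k\})\le\mmp(E).
\end{equation}
Indeed, on $H\cap E\cap\{j\ge k\}$ the walk $(S_{k+i}-S_k)_{i\ge0}$ is at most $x$ at time $n+j-k\in[n,n+J]$. This walk is independent of $E$, and it has such a time with probability $\mmp(H)$.

Next, let $E_1,\dots,E_r$, $r\le100$, be events determined by disjoint groups of the steps $X_1,\dots,X_J$. Then
\begin{equation}\label{indep}
\min_i\mmp_H(E_i\mid\cG)\ge1/6\quad\Longrightarrow\quad\mmp_H(E_1\cap\dots\cap E_r\mid\cG)\ge\eta.
\end{equation}
To see this, label the $m=n+j$ elements of the multiset. The labels occupying two disjoint sets of $J$ positions form a uniformly random edge of the Kneser graph, in which two $J$-subsets of an $m$-set are adjacent if they are disjoint. Given this edge, the two internal orders are independent. The eigenvalues of the graph are $(-1)^i\binom{m-J-i}{J-i}$, $0\le i\le J$, with $i=0$ corresponding to the constants \cite{Lovasz}. So, after division by the degree, the others have modulus at most $J/(m-J)\le2\eta$. Two events determined by the two sets of positions therefore have conditional covariance at most $\eta/2$ in modulus. By induction, the probability in \eqref{indep} is at least $6^{-100}-50\eta\ge\eta$.

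\smallskip\noindent
\emph{Step 2: bad scales are rare.} Call $\ell$ \emph{bad} if $50\ell\le j$ and $1/3<\alpha(\ell)\le2/3$. We claim that
\begin{equation}\label{bad}
\mmp_H\{\ell\text{ is bad}\}\le(12+2/\eta)\,p_\ell\qquad\text{whenever }p_\ell\le2^{-24}.
\end{equation}
We may assume $50\ell\le J$. Choose $a$ with $\mmp\{S_\ell<a\}\le p_\ell^{1/49}\le\mmp\{S_\ell\le a\}$. Then $a>0$. Put
\[
I_1:=(-\infty,-49a],\quad I_2:=(-49a,0),\quad I_3:=[0,a),\quad I_4:=[a,\infty),
\]
$\beta_i:=\mmp_H\{S_\ell\in I_i\mid\cG\}$ and $Y_i:=S_{i\ell}-S_{(i-1)\ell}$. If $\ell$ is bad, then $\beta_1+\beta_2\ge1/3$ and $\beta_3+\beta_4\ge1/3$. So one of three cases occurs.

\emph{Case $\beta_3\ge1/6$.} The event $E=\{Y_1,\dots,Y_{49}\in I_3\}$ has $\mmp(E)\le p_\ell$ and implies $S_{49\ell}\ge0$. By \eqref{indep} and \eqref{delete},
\[
\eta\,\mmp_H\{50\ell\le j,\ \beta_3\ge1/6\}\le\mmp_H(E\cap\{50\ell\le j\})\le p_\ell.
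\]

\emph{Case $\beta_2,\beta_4\ge1/6$.} The event $\{Y_1\in I_2,\ Y_2,\dots,Y_{50}\in I_4\}$ has probability at most $p_\ell$ and implies $S_{50\ell}\ge0$. So this case also contributes at most $p_\ell/\eta$.

\emph{Case $\beta_1\ge1/6$.} Let $\pi:=\mmp\{S_\ell\in I_1\}\le p_\ell$; we may assume $\pi>0$. Let $K:=\lfloor n/\ell\rfloor\ge2000$, and let $E$ be the event that at least $K/12$ of $Y_1,\dots,Y_K$ lie in $I_1$. Then $\mmp(E)\le2^K\pi^{K/12}$. On $\{\beta_1\ge1/6\}$ the fraction of these blocks in $I_1$ has conditional mean at least $1/6$, so $\mmp_H(E\mid\cG)\ge1/12$. Further,
\[
p_{50\ell}\ge\pi\,\mmp\{S_\ell\le a\}^{49}\ge\pi^2.
\]
With $r:=\lceil n/(50\ell)\rceil$ we have $50\ell r\in[n,n+J]$ and $2r\le(K+1)/25+2\le K/24-1$. Hence $\mmp(H)\ge p_{50\ell}^{\,r}\ge\pi^{K/24-1}$, and
\[
\mmp_H\{\beta_1\ge1/6\}\le12\,\mmp(E)/\mmp(H)\le12\cdot2^K\pi^{K/24+1}\le12p_\ell.
\]
This proves \eqref{bad}.

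\smallskip\noindent
\emph{Step 3: induction over scales.} Fix $\ell_0\ge4$ such that $p_\ell\le2^{-24}$ for $\ell\ge\ell_0$, $(12+2/\eta)T_{\ell_0}\le1/40$ and $\mmp\{\rho\ge\ell_0\}\le1/30$. By Lemma \ref{lem:jensen}, for large $n$ and all $x\ge0$,
\[
\mmp_H\Big\{\min_{\ell_0\le\ell\le3\ell_0}S_\ell<0\Big\}\le1/12.
\]
This bound, \eqref{bad} and Markov's inequality show that the $\cG$-measurable event
\[
\Gamma:=\Big\{\max_{\ell_0\le\ell\le3\ell_0}\alpha(\ell)\le\frac13,\quad\sum_{\ell\ge\ell_0,\ \ell\text{ bad}}\frac1\ell\le\frac1{10}\Big\}
\]
has $\mmp_H(\Gamma)\ge1/2$.

On $\Gamma$ we have $\alpha(\ell)\le2/3$ for all $\ell\in[\ell_0,j/50]$. Indeed, let $3\ell_0<\ell\le j/50$ and assume this for smaller values. The interval $[\ell/3,2\ell/3]$ contains at least $\ell/4$ integers, of which at most $\ell/15$ are bad. So it contains a $k$ such that neither $k$ nor $\ell-k$ is bad. By the induction hypothesis and the definition of badness, $\alpha(k)$ and $\alpha(\ell-k)$ are at most $1/3$. Subadditivity gives $\alpha(\ell)\le2/3$.

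On $\Gamma\cap\{j\ge100\ell_0\}$, split the first $j$ steps into $100$ blocks with lengths in $[\ell_0,j/50]$. Each has a nonnegative sum with conditional probability at least $1/3$. By exchangeability and \eqref{indep},
\[
\mmp_H\{S_n\le x\mid\cG\}=\mmp_H\{S_{n+j}-S_j\le x\mid\cG\}\ge\mmp_H\{S_j\ge0\mid\cG\}\ge\eta.
\]
Consequently,
\[
\tfrac12\mmp(H)\le\eta^{-1}F_n(x)+\sum_{0\le k<100\ell_0}F_{n+k}(x),
\]
and Lemma \ref{lem:shift} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rho}: the lower bound and the case $R=0$]
For any $R$, the lower bound follows from $\mmp\{\rho(x)\ge n\}\ge F_n(x)$, from $\rho(x)\ge N$ and from \eqref{trivial}.

Let $R=0$. By \cite{Spitzer}, $I:=\min_{k\ge0}S_k$ has the compound Poisson law with L\'evy measure $\sum_{k\ge1}k^{-1}\mmp\{S_k\in{\rm d}y\}$, $y\le0$. Let $\Pi_n$ be the part of this measure with $k\le n$. The other part has mass at most $T_n$. Therefore
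\begin{equation}\label{poisson}
\mmp\{\rho(x)\ge n\}=\me F_n(x-I)\le T_n+\sum_{r\ge0}\frac1{r!}\int F_n(x-y)\,\Pi_n^{*r}({\rm d}y).
\end{equation}
By the cycle lemma,
\begin{align*}
\int F_n(x-y)\,\Pi_n({\rm d}y)&=\sum_{k=1}^n\frac1k\,\mmp\{S_{n+k}\le\min(S_n,x)\}\\
&\le\sum_{k=1}^n\mmp\Big\{S_{n+k}=\min_{n\le i\le n+k}S_i\le x\Big\}\le\frac1\kappa\,\mmp\Big\{\min_{n\le i\le2n}S_i\le x\Big\}.
\end{align*}
The last step uses the strong Markov property at the first $k$ that is counted, and $\sum_{i\ge0}\mmp(D_i)=1/\kappa$. By Lemma \ref{lem:max}, the right-hand side is at most $CF_n(x)$ for \emph{every} $x\ge0$. Since $\Pi_n$ lives on $(-\infty,0]$, this bound can be iterated, and the $r$th integral in \eqref{poisson} is at most $C^rF_n(x)$. Thus $\mmp\{\rho(x)\ge n\}\le T_n+e^CF_n(x)$.
\end{proof}

The case $R>0$ will follow from the next proof, which does not use Theorem \ref{thm:rho}.

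\begin{proof}[Proof of Theorem \ref{thm:tau}]
(a) \eqref{c1} $\Rightarrow$ \eqref{c2}. Let $L(s):=\sum_{n\ge1}p_ns^n/n$ and $G(s):=\me[s^\sigma;\sigma<\infty]$. By \eqref{SA}, $L=-\log(1-G)$ and $e^L=\sum_nq_ns^n$. Condition \eqref{c1} says that $LL'\le CL'$ coefficientwise. Multiplying by $e^L$ gives $((L-1)e^L)'\le C(e^L)'$ coefficientwise. Hence the $n$th coefficient of
\[
Le^L=\sum_{r\ge1}\Big(1+\frac12+\dots+\frac1r\Big)G^r
\]
is at most $(C+1)q_n$. So the probabilities $w_r:=\mmp\{\sigma_r=n\}/q_n$ satisfy $\sum_rw_r\log r\le C+1$. By \eqref{SA} and Jensen's inequality,
\[
\frac{p_n}{nq_n}=\sum_r\frac{w_r}r\ge e^{-C-1}.
\]

\noindent
\eqref{c2} $\Rightarrow$ \eqref{c1}. Suppose that $q_n\le Cp_n/n$, and let $r_0:=\lceil2C\rceil$. By \eqref{SA}, $q_n\le C\sum_{r\le r_0}\mmp\{\sigma_r=n\}+q_n/2$. Thus
\[
q_n\le2C\sum_{r\le r_0}\mmp\{\sigma_r=n\},\qquad n\ge1.
\]
For each $r$ and $z\in\mr$, the strong Markov property and $S_{\sigma_r}\le0$ give
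\[
\sum_{k\le n}\mmp\{\sigma_r=k\}F_{n-k}(z)\le F_n(z),\qquad\sum_{k\le n}\mmp\{\sigma_r=k\}\mmp(D_{n-k})\le\mmp(D_n).
\]
With $C':=1+2Cr_0$ we obtain, for all $n\ge0$ and $z\in\mr$,
\begin{equation}\label{star}
\sum_{k=0}^nq_kF_{n-k}(z)\le C'F_n(z),\qquad\sum_{k=0}^nq_kq_{n-k}\le C'q_n.
\end{equation}
Since $p_k/k\le q_k$, the case $z=0$ gives \eqref{c1}.

\smallskip\noindent
\eqref{c2} $\Leftrightarrow$ \eqref{c3}. Only the forward implication needs proof. Insert \eqref{argmax} into \eqref{rec} and use \eqref{star}. This yields
\begin{equation}\label{ladder}
nQ_n(x)\le C'\sum_{i=0}^{n-1}\mmp\{U_i,\ S_i\le x,\ S_n\le x\}.
\end{equation}
Fix $0<\delta<b$ with $\mmp\{\delta\le X\le b\}>0$. Inserting a step from $[\delta,b]$ after time $i$ shows that
\[
\mmp\{U_i,\ S_i\le x,\ S_n\le x\}\lesssim\mmp\{U_i,\ S_i\le x,\ X_{i+1}\ge\delta,\ S_{n+1}\le x+b\}.
\]
On any path, the values $S_i$ for which the event on the right occurs lie in $[0,x]$ and are at least $\delta$ apart. So there are at most $1+x/\delta$ such $i$. Consequently, uniformly in $k\ge0$,
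\begin{equation}\label{insert}
\sum_{k\le i<n}\mmp\{U_i,\ S_i\le x,\ S_n\le x\}\lesssim(1+x)\,\mmp\{M_k\le x,\ S_{n+1}\le x+b\}.
\end{equation}
Take $k=0$, and use Lemma \ref{lem:shift} and $Q_n\le F_n$ to get \eqref{c3}.

\smallskip\noindent
\eqref{c2} $\Rightarrow$ \eqref{eq:N}. The lower bound follows from $N(x)\ge\max(\tau(x)-1,N)$ and \eqref{trivial}. For the upper bound note, as in \cite{IM}, that $N(x)\le\tau(x)-1+N'$, where $N':=\#\{k>\tau(x):S_k\le S_{\tau(x)}\}$ is a copy of $N$ independent of $\tau(x)$. By \eqref{lawN},
\[
\mmp\{N(x)\ge n\}\le\kappa\sum_{k\ge n}q_k+\kappa\sum_{k<n}q_kQ_{n-k}(x).
\]
The first sum is $\lesssim T_n$. The second is at most $C'Q_n(x)$, by \eqref{argmax} and the second inequality in \eqref{star}.

\medskip\noindent
(b) Let $\me X^-<\infty$. Then $\me X\in(0,\infty]$ by \eqref{standing}. We prove \eqref{c1}. Choose $b,\delta>0$ such that $\mu:=\me[X;X\le b]>0$ and $\mmp\{X\le-\delta\}>0$. Put $K:=1+b/\delta$ and $B:=b/\mmp\{X\le-\delta\}$, so that $B\ge b\ge\mu$. For $v\ge0$ define
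\[
\psi_v(w):=\begin{cases}\min(w,B),&w\ge-v,\\ B,&w<-v.\end{cases}
\]
Then $\min(w,B)\le\psi_v(w)\le B$, and $\psi_v(w)$ is nonincreasing in $v$. Call $(w_1,\dots,w_m)$ \emph{good} if its sum $s$ is nonpositive and $\sum_i\psi_{|s|/K}(w_i)\ge\mu m/2$.

\smallskip\noindent
\emph{Step 1: good sequences are not rare.} We claim that, for every $s\in\mr$,
\begin{equation}\label{onestep}
\me\big[\psi_{|s+X|/K}(X);\ s+X\le0\big]\ge\mu\,\mmp\{s+X\le0\}.
\end{equation}
If $s>0$, then $s+X\le0$ implies $X<-|s+X|$, so the integrand equals $B$. If $s\le-b$, the event contains $\{X\le b\}$, so the left-hand side is at least $\mu$. If $-b<s\le0$, then $X\le-\delta$ implies $|s+X|<K|X|$, so the left-hand side is at least $B\,\mmp\{X\le-\delta\}-\me X^-=b-\me X^-\ge\mu$.

Integrate \eqref{onestep} against the law of $S_{m-1}$. By symmetry, the average $m^{-1}\sum_{i\le m}\psi_{|S_m|/K}(X_i)$ has mean at least $\mu$ given $S_m\le0$. It is at most $B$, so
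\[
\mmp\{(X_1,\dots,X_m)\text{ is good}\}\ge\frac{\mu}{2B}\,p_m.
\]
Let $E_k$ be the event that $(X_1,\dots,X_k)$ and $(X_{k+1},\dots,X_n)$ are both good. Then $E_k\subset\{S_n\le0\}$ and $p_kp_{n-k}\le(2B/\mu)^2\mmp(E_k)$.

Now condition on the multiset of the first $n$ steps. It remains to prove the following: if $(X_1,\dots,X_n)$ is a uniformly random ordering of fixed reals $x_1,\dots,x_n$ with sum $-y\le0$, then $\sum_{k<n}\mmp(E_k)/k$ is bounded in terms of $K$, $B$ and $\mu$. Put $v:=y/(2K)$ and call $x_i$ \emph{large} if $x_i<-v$. Write $E_k=E_k'\cup E_k''$, where on $E_k'$ one of the first $k$ steps is large and on $E_k''$ none is.

\smallskip\noindent
\emph{Step 2: the events $E_k'$.} Let $r$ be the number of large $x_i$; we may assume $r\ge1$. Under $\mmp_t$, let $\xi_1,\dots,\xi_n$ be independent Bernoulli variables with mean $t$. On $E_k$ we have $S_k\in[-y,0]$. Since $\int_0^1t^{k-1}(1-t)^{n-k}\,{\rm d}t=1/\big(k\binom nk\big)$,
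\[
\sum_{k<n}\frac{\mmp(E_k')}k\le\int_0^1\mmp_t\Big\{\sum_i\xi_ix_i\in[-y,0],\ \xi_i=1\text{ for some large }x_i\Big\}\frac{{\rm d}t}t.
\]
The probability under the integral is at most $rt$. Choose $\lambda>v$ smaller than the moduli of all large $x_i$, and cover $[-y,0]$ by $\lceil2K\rceil$ intervals of length $\lambda$. For $t\le1/2$, the Kolmogorov--Rogozin inequality bounds the same probability by $C\lceil2K\rceil(rt)^{-1/2}$. So the integral is at most $1+2C\lceil2K\rceil+\log2$.

\smallskip\noindent
\emph{Step 3: the events $E_k''$.} Put $W_k:=\sum_{i\le k}\psi_v(X_i)$ and $c:=\mu/2$. On $E_k''$ we have $W_k\le S_k\le0$. If $|S_k|\ge y/2$, monotonicity of $\psi$ would give $\sum_{i\le k}\psi_{|S_k|/K}(X_i)\le W_k\le0$, which contradicts goodness. Hence $|S_n-S_k|>y/2$, and goodness of the second block gives $W_n-W_k\ge c(n-k)$. By the cycle lemma,
\begin{equation}\label{count}
\sum_{k<n}\frac{\mmp(E_k'')}k\le\me\,\#\Big\{1\le k<n:\ W_k=\min_{0\le l\le k}W_l,\ \ W_n-W_k\ge c(n-k)\Big\}.
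\end{equation}
Since $W_n$ is deterministic, the first $k$ counted here is a stopping time. Condition on the steps up to that time. The remaining $m$ increments of $W$ are in uniformly random order, are at most $B$, and have average $u\ge c$. Let $W'_l$ be their partial sums, $\nu:=\min\{l:W'_l>0\}$ and $\nu':=\min(\nu,m-1)$. By time reversal, the conditional expectation of the count in \eqref{count} is at most
\[
\sum_{l=0}^{m-1}\mmp\Big\{W'_l=\min_{0\le i\le l}W'_i\Big\}=\sum_{l=0}^{m-1}\mmp\{\nu>l\}\le1+\me\nu'.
\]
If $mu\le B$, then $\nu'\le B/c$. Otherwise, stop the martingale $(mu-W'_l)/(m-l)$, $0\le l<m$, at $\nu'$. Since $W'_{\nu'}\le B$, Jensen's inequality gives $u\ge(mu-B)/(m-\me\nu')$, that is, $\me\nu'\le B/u\le B/c$. So \eqref{count} is at most $1+B/c$, and \eqref{c1} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rho}: the case $R>0$]
Here $\me X^-<\infty$, so \eqref{c2} and \eqref{star} hold. For $y\ge0$, reversing the first $k$ steps maps $\{\sigma=\infty,\ \rho(y)=k\}$ into $\{\tau(y)=k+1\}$. Hence $\mmp\{\sigma=\infty,\ \rho(y)\ge m\}\le Q_m(y)$. Splitting the path at the last time $j$ of its overall minimum, we obtain
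\[
\mmp\{\rho(x)\ge n\}\le\kappa\sum_{j\ge n}q_j+\sum_{j=0}^n\me[Q_{n-j}(x-S_j);\,D_j].
\]
The first sum is $\lesssim T_n$. Splitting a path of length $m$ at its last minimum and reversing the second part gives
\[
F_m(x)=\sum_{j+i=m}\int\mmp\{D_j,\,S_j\in{\rm d}z\}\,\mmp\{U_i,\,S_i\le x-z\}.
\]
Together with \eqref{argmax}, this shows that the second sum equals $\sum_{l=0}^nq_lF_{n-l}(x)$. By \eqref{star} it is at most $C'F_n(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ballot}]
For $x\le1$ the lower bounds in \eqref{eq:lower} and \eqref{eq:ballot} follow from \eqref{trivial}. Let $x\ge1$, $l:=\lceil n/2\rceil$ and $h_k:=M_{k+1}-M_k$.

If $M_n>x$, then the walk formed by the first $l$ steps, or that formed by the last $n-l$ steps, exceeds $x/2$. By exchangeability,
\[
F_n(x)\le Q_n(x)+2\,\mmp\{M_l>x/2,\ S_n\le x\}.
\]
On $\{M_l>x/2\}$ we have $\sum_{k<l}\min(h_k,x)\1_{\{M_k\le x\}}\ge x/2$. Also, $h_k>0$ implies $S_{k+1}=M_k+h_k$. The Markov property and $F_{m-1}\le F_m/p_1$ now give
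\begin{equation}\label{low}
F_n(x)\le Q_n(x)+\frac4{p_1x}\sum_{k<n/2}\me\big[\min(h_k,x)F_{n-k}(x-M_k-h_k);\ M_k\le x\big].
\end{equation}
Since $0\le h_k\le X_{k+1}^+$, formula \eqref{rec} bounds the sum by $A(x)\,nQ_n(x)$. This proves \eqref{eq:lower}.

\smallskip\noindent
\emph{Sufficiency.} In both cases $\me X^-<\infty$, so \eqref{c3} holds. If $\me|X|<\infty$, then \eqref{eq:lower} completes the proof. It remains to prove the lower bound when $R>0$ and $\me X=\infty$. Choose $t,b,\varepsilon>0$ with $\me e^{-t\min(X,b)}=e^{-2\varepsilon}$, and $K\ge1$ with $\mmp\{X\le K\}\ge e^{-\varepsilon}$.

First let $x\ge Kn$. Then $F_n(x)\ge e^{-\varepsilon n}$, and Lemma \ref{lem:jensen} with $Y=-t\min(X_1,b)$ gives $\me[\min(X_1,b)\mid S_n\le x]\ge\varepsilon/t$. If $n$ reals are at most $b$ and have sum $s>0$, then at least $s/b$ of their cyclic shifts have only positive partial sums. Indeed, the future minimum of the periodically extended walk gains $s$ per period, gains at most $b$ per step, and increases only at the starting points of such shifts. Apply this to the numbers $\min(X_i,b)$ and reverse time to get
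\[
Q_n(x)\ge\mmp\{S_1>0,\dots,S_n>0,\ S_n\le x\}\ge\frac{\varepsilon}{tb}F_n(x).
\]

Now let $1\le x\le Kn$. Fix $\delta\in(0,1)$ with $\mmp\{X\le-\delta\}>0$, and consider $m\in\mn$ and $z\in[-\delta m,2Km]$. Then $F_m(z)\ge\mmp\{X\le-\delta\}^m$. So Lemma \ref{lem:jensen} with $Y=tX_1^-$ bounds $\me[X_1^-\mid S_m\le z]$ by a constant. By exchangeability, $\me[X_1\mid S_m\le z]\le2K$. Thus $\me[\,|X_1|\mid S_m\le z]\le K'$ for a constant $K'$.

Since $\me X=\infty$, there is a $d$ with $\me[X;\,0<X\le d-2K']\ge4K'$. Suppose that $z$ and $z-d$ both lie in $[-\delta m,2Km]$. Using Markov's inequality in the first step,
\begin{align*}
F_m(z-d)&\le2\,\mmp\{X_1\ge-2K',\ S_m\le z-d\}\le2F_{m-1}(z-d+2K')\\
&\le\frac{\me[X_1^+;\,S_m\le z]}{2K'}\le\frac12F_m(z).
\end{align*}
Let $m\ge n/2$, $z\in[0,x]$, $h\ge0$ and $h':=\min(h,\delta m)$. Iterating the last bound gives
\[
\min(h,x)F_m(z-h)\le\frac{2K}\delta\,h'\,2^{1-h'/d}F_m(z)\lesssim F_m(z).
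\]
By \eqref{rec}, the sum in \eqref{low} is therefore $\lesssim nQ_n(x)$, and \eqref{eq:ballot} follows.

\smallskip\noindent
\emph{Necessity.} Assume \eqref{eq:ballot} and $R=0$. Then \eqref{c2} holds, and hence so does \eqref{ladder}. Let $V(x):=\sum_{i\ge0}\mmp\{U_i,\,S_i\le x\}$ be the renewal function of the ascending ladder heights. Fix $x$ and $k$, and divide \eqref{ladder} by $F_n(x)$. Bound the terms with $i<k$ by Lemma \ref{lem:jensen}, and the other terms by \eqref{insert} and Lemmas \ref{lem:jensen} and \ref{lem:shift}. This gives
\[
1+x\ \lesssim\ \limsup_{n\to\infty}\frac{nQ_n(x)}{F_n(x)}\ \lesssim\ V(x)+(1+x)Q_k(x),
\]
with constants independent of $k$ and $x$. Letting $k\to\infty$ we get $V(x)\gtrsim1+x$. By the elementary renewal theorem, $\me S_\tau<\infty$. Since $X_1^+\le S_\tau$, we have $\me X^+<\infty$, and \eqref{standing} then forces $\me|X|<\infty$.
\end{proof}

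\begin{proof}[Proof of Theorem \ref{thm:moments}]
For an $\mn_0$-valued $Z$ we have $\me f(Z)=\sum_{n\ge1}\Delta f(n)\mmp\{Z\ge n\}$. Moreover,
\[
\sum_{n\ge1}\Delta f(n)T_n=\sum_{n\ge1}\frac{f(n)}np_n,\qquad Q_n(x)\le\mmp\{\tau(x)\ge n\}\le\frac{Q_n(x)}{p_1}.
\]
So the estimates in (a) and (c) follow by summing \eqref{eq:rho}, \eqref{eq:ballot} and \eqref{eq:N}.

For fixed $x$, $F_n(x)$ is of order $p_n$ by Lemma \ref{lem:shift}. Under \eqref{c1}, $Q_n(x)$ is then of order $p_n/n$ by \eqref{trivial} and \eqref{c3}. Together with \eqref{eq:N} and $\Delta f\le f$, this gives the three finiteness criteria.

Finally, suppose that \eqref{c1} fails. Then \eqref{c2} fails, so there are $n_1<n_2<\dots$ with $q_{n_i}\ge2^ip_{n_i}/n_i$. For the weight
\begin{equation}\label{weight}
f(n):=\sum_{i:\,n_i\le n}1/q_{n_i}
\end{equation}
the series in \eqref{m1} converges, while $\me f(\tau(x))\ge\me f(\tau)=\infty$.
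\end{proof}

\section{Examples}\label{sec:ex}

The first two examples are applications. The last two concern sharpness.

\begin{ex}[Critical and stretched exponential weights]
Let $R>0$ and $r\in\mr$. By Theorem \ref{thm:moments}, each of
\[
\me\,\tau(x)^re^{R\tau(x)},\qquad\me\,(1+N(x))^re^{RN(x)},\qquad\me\,(1+\rho(x))^{r-1}e^{R\rho(x)}
\]
is finite if and only if $\sum_nn^{r-1}e^{Rn}p_n<\infty$. So the gap between $\tau(x)$ and $\rho(x)$ at $a=R$, observed in \cite{IM}, is always exactly one power. The series converges for every $r<1/2$. Indeed, let $\gamma>0$ minimize $\me e^{-tX}$, and let $\me_\gamma$ refer to the step law $e^{R-\gamma y}\mmp\{X\in{\rm d}y\}$. Then $e^{Rn}p_n=\me_\gamma[e^{\gamma S_n};S_n\le0]=O(n^{-1/2})$ by the Kolmogorov--Rogozin inequality.

Similarly, let $\me X^-<\infty$, $a>0$ and $0<\beta<1$. Then each of
\[
\me e^{a\tau(x)^\beta},\qquad\me\,(1+N(x))^{\beta-1}e^{aN(x)^\beta},\qquad\me\,(1+\rho(x))^{-1}e^{a\rho(x)^\beta}
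\]
is finite if and only if $\sum_nn^{\beta-2}e^{an^\beta}p_n<\infty$.
\end{ex}

\begin{ex}[L\'evy processes]
Let $(Z_t)$ be a L\'evy process with $Z_t\to\infty$ a.s.\ and $\mmp\{Z_1<0\}>0$. Then, uniformly in $t\ge2$ and $x\ge0$,
\[
\mmp\{Z_s\le x\text{ for some }s\ge t\}\ \asymp\ \mmp\{Z_t\le x\}+\int_t^\infty\mmp\{Z_s\le0\}\frac{{\rm d}s}s.
\]
Thus the last exit criterion of \cite{AurIM} also extends to all weights.

To prove this, put $S_n:=Z_n$ and $n:=\lfloor t\rfloor$, and choose $b$ with $\mmp\{\sup_{s\le1}Z_s\le b\}\ge1/2$. By the strong Markov property, the left-hand side lies between $\mmp\{\rho(x)\ge n+1\}$ and $2\mmp\{\rho(x+b)\ge n\}$. Also,
\[
cF_{n-1}(x)\le\mmp\{Z_t\le x\}\le2F_{n+1}(x+b),\qquad c:=\inf_{1\le s\le2}\mmp\{Z_s<0\}.
\]
Here $c>0$, because $\mmp\{Z_s<0\}$ is lower semicontinuous in $s$, and is positive since $Z$ is not a subordinator. Now apply Theorem \ref{thm:rho} and Lemma \ref{lem:shift}.
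\end{ex}

\begin{ex}[Both terms in \eqref{eq:rho} are needed]
Note that $T_n-T_{n+1}=p_n/n$. So $p_n\lesssim T_n$ implies that $T_n$ decays at most polynomially, which is false when $R>0$. Likewise, $T_n\lesssim p_n$ implies that $T_n$ decays at least polynomially. This is false when $0<\me X<\infty$ and $\mmp\{X<-y\}\sim1/(y\log^2y)$. In that case a large first step gives $q_n\gtrsim\mmp\{X<-2n\me X\}$, so $T_n\gtrsim1/\log(n+1)$ by \eqref{c2}.
\end{ex}

\begin{ex}[The condition $\me X^-<\infty$ cannot be weakened]
Let $\xi$ be \emph{any} positive random variable with $\me\xi=\infty$. Let $X$ be distributed as $-\xi$ with probability $1/2$, and let $\mmp\{X=z_i\}=2^{-i-1}$ for $i\ge1$. We shall choose $0=z_0<z_1<z_2<\dots$ so that \eqref{standing} holds but \eqref{m1} and \eqref{m2} fail.

By Erickson's criterion \cite{Erickson}, a walk with $\me|X|=\infty$ drifts to $+\infty$ if and only if $\me[X^-/A(X^-);X<0]<\infty$. Here $A(y)\ge2^{-i}y$ for $y\le z_i$, so it suffices that $\sum_i2^i\mmp\{\xi>z_{i-1}\}<\infty$. Fix a sequence $(z_i^0)$ with this property, and let $p_k^0$ refer to it. Every choice $z_i\ge z_i^0$ then satisfies \eqref{standing}, and $p_k\le p_k^0$ with $\sum_kp_k^0/k<\infty$.

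Suppose that $z_1,\dots,z_{i-1}$ have been chosen, and put $\theta:=1-2^{-i}$. A step conditioned to avoid $z_i,z_{i+1},\dots$ has mean $-\infty$. So the walk with such steps stays nonpositive forever with some probability $c_i>0$. Hence $q_n\ge c_i\theta^n$ for all $n$, whatever the later choices are. Fix $n_i>n_{i-1}$ with $c_in_i\ge2\cdot4^i$. For all later choices,
\[
p_k\le\min\big(p_k^0,\ \theta^k+\mmp\{X_1^-+\dots+X_k^-\ge z_i\}\big).
\]
By dominated convergence we can take $z_i$ so large that
\[
T_{n_i}\le2\sum_{k\ge n_i}\frac{\theta^k}k\le\frac{2^{i+1}\theta^{n_i}}{n_i}\le2^{-i}q_{n_i}.
\]
For the weight \eqref{weight} we then have
\[
\sum_n\frac{\Delta f(n)}np_n\le\sum_n\frac{f(n)}np_n=\sum_i\frac{T_{n_i}}{q_{n_i}}\le1.
\]
On the other hand, $\mmp\{\tau\ge n_i\}\ge q_{n_i}$ and $\mmp\{N\ge n_i\}\ge\kappa q_{n_i}$, so $\me f(\tau)=\me f(N)=\infty$. Theorem \ref{thm:rho} still applies to this walk.
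\end{ex}

\end{document}
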